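\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Continuity for doubly nonlinear equations with arbitrary dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K55, 35R05}
\keywords{Doubly nonlinear equation, maximal monotone graph, measurable coefficients, De Giorgi--Nash theorem, one-sided maximal function}

\begin{abstract}
This paper determines all maximal monotone graphs $\alpha$ for which bounded solutions of $\alpha(u_t)-\dive(A(x)\nabla u)\ni f$, with symmetric measurable coefficients, have an interior modulus of continuity depending only on the data. This happens exactly when the domain and the range of $\alpha$ are the whole real line. For continuity in space the condition on the domain alone is necessary and sufficient. No growth, symmetry or strict monotonicity is required of $\alpha$. For a class of graphs containing all nonlinear power laws, and $f=0$, we also show that $u_t$ and $\dive(A\nabla u)$ are locally bounded. The proofs use elliptic inequalities for one-sided maximal functions in time.
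\end{abstract}

\maketitle

\section{Introduction}

This paper studies interior regularity for the doubly nonlinear equation
\begin{equation}\label{eq:main}
\alpha(u_t)-\dive(A(x)\nabla u)\ni f,
\end{equation}
where $\alpha$ is a maximal monotone graph, $A$ is symmetric, measurable and uniformly elliptic, and $f$ is bounded. For $\alpha(s)=s$, the theory of De Giorgi~\cite{DG} and Nash~\cite{N} gives bounded solutions a modulus of continuity that depends only on the data. Existence of solutions for nonlinear $\alpha$ has been studied by Colli and Visintin~\cite{CV}, Colli~\cite{C} and Schimperna, Segatti and Stefanelli~\cite{SSS}, among others. Hynd and Lindgren~\cite[Section 1.2]{HyL} point out that a pointwise regularity theory is lacking for equations that are nonlinear in the time derivative. To our knowledge, it has been open for which graphs the De Giorgi--Nash theorem has a counterpart.

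We give a complete answer. Theorem~\ref{thm:spacetime} shows that uniformly bounded solutions are locally equicontinuous if and only if both the domain and the range of $\alpha$ are $\mathbb R$. Theorem~\ref{thm:space} shows that they are locally equicontinuous in space if and only if the domain is $\mathbb R$. The graph may have infinitely many jumps and flat parts, and it may grow at arbitrary, unrelated rates at $+\infty$ and $-\infty$. Theorem~\ref{thm:lip} gives local bounds for $u_t$ and $\dive(A\nabla u)$ when $f=0$ and $\alpha$ is sufficiently curved on a sequence of intervals. This covers power, exponential and logarithmic laws.

The closest earlier results impose more structure. If $\alpha$ grows linearly, then \eqref{eq:main} takes the form $a(x,t)u_t-\dive(A\nabla u)=\tilde f$, where $a$, $1/a$ and $\tilde f$ are bounded. For $A=I$ this falls under the theory of Krylov and Safonov~\cite{KS}, see also Bouton, Desvillettes and Dietert~\cite{BDD}. Chen and Safonov~\cite{CS} showed that H\"older estimates fail when both $a$ and $A$ are measurable in $(x,t)$. Hynd and Lindgren~\cite{HyL} proved Lipschitz continuity in space and H\"older continuity in time for viscosity solutions of $|u_t|^{p-2}u_t=\Delta_pu$, $p\ge2$. Two-sided growth bounds cannot replace the graph in our theorems, since Example~\ref{ex:gap} shows that an arbitrarily small gap between the exponents may destroy continuity.

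General graphs arise in two ways. First, \eqref{eq:main} balances an elastic force against a friction law $\alpha$. Dry friction gives a bounded graph, and a constraint on the speed restricts the domain, see Mielke and Roub\'\i\v cek~\cite{MR}. Second, when $f=0$, the function $v=u_t$ solves the filtration equation $\partial_t\alpha(v)\ni\dive(A\nabla v)$. Continuity of bounded solutions of such equations goes back to Caffarelli and Evans~\cite{CE}, and general graphs were considered by DiBenedetto and Vespri~\cite{DV}. Those results start from a bound for $v$, whereas here only its primitive $u$ is bounded.

Our main tool is the least majorant of $u$ that decreases in time with speed at most $m$. It is an elliptic subsolution at each time. We compare it with a multiple of $u$, and any unbounded deviation of $\alpha$ from a linear function produces a strong absorption term. Subharmonicity and energy bounds for maxima over time appear in Carneiro and Svaiter~\cite{CSv} for the heat flow, and in Bortz, Egert and Saari~\cite{BES} for other gradient flows that are linear in $u_t$. The majorant is the rising sun construction of F.~Riesz, a one-sided version of the sup-convolution of viscosity theory. Obtaining time regularity from multiples of a solution is an idea of B\'enilan and Crandall~\cite{BC} for homogeneous equations. Our proofs use that the elliptic operator is linear, symmetric and independent of time. We do not decide whether the spatial modulus is of H\"older type for every graph with domain $\mathbb R$.

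\section{Definition and properties of solutions}

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded open set and let $\Omega_T=\Omega\times(0,T)$ with $0<T<\infty$. We fix $\Lambda\ge1$ and consider symmetric measurable matrices with
\begin{equation}\label{eq:ell}
\Lambda^{-1}|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2 .
\end{equation}
We write $Lv=\dive(A\nabla v)$ and $F(\xi)=\frac12A\xi\cdot\xi$. Throughout, $\alpha$ is a maximal monotone graph in $\mathbb R\times\mathbb R$ with $0\in\alpha(0)$. Its domain $D(\alpha)$ and range $R(\alpha)$ are intervals. We use the cylinders $Q_r=B_r\times(-r,0)$. Suprema and oscillations in space are essential ones, and differentials are usually omitted. A function with an integrable time derivative is always represented so that it is absolutely continuous in $t$ for almost every $x$.

\begin{definition}
A function $u\in L^2_{\rm loc}(0,T;H^1_{\rm loc}(\Omega))$ is a solution of \eqref{eq:main} if $u_t\in L^q_{\rm loc}(\Omega_T)$ and $Lu\in L^{q'}_{\rm loc}(\Omega_T)$ for some $1<q<\infty$, where $q'=q/(q-1)$, and $Lu+f\in\alpha(u_t)$ almost everywhere.
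\end{definition}

No estimate below depends on $q$ or on the norms of $u_t$ and $Lu$.

\begin{definition}
For $K>0$, let $\mathcal S(K)$ be the family of all solutions with $|u|\le K$, for all $A$ satisfying \eqref{eq:ell} and all $f$ with $|f|\le K$. The family is locally equicontinuous if for every compact $E\subset\Omega_T$ there is a modulus of continuity $\omega$ such that every $u\in\mathcal S(K)$ has a representative with
\[
|u(x,t)-u(y,s)|\le\omega(|x-y|+|t-s|),\qquad (x,t),(y,s)\in E .
\]
It is locally equicontinuous in space if this holds whenever $s=t$.
\end{definition}

We need three classical elliptic estimates, see \cite[Theorem 4.1]{HL} and \cite[Theorems 8.16 and 8.24]{GT}.

\begin{lemma}\label{lem:elliptic}
There are $C>0$ and $\gamma\in(0,1)$, depending only on $n$ and $\Lambda$, such that the following statements hold for bounded $v\in H^1(B_r)$ and constants $G\ge0$.
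\begin{enumerate}[(i)]
\item If $v\ge0$ and $-Lv\le G$, then $\sup_{B_{r/2}}v\le Cr^{-n}\int_{B_r}v+CGr^2$.
\item If $-Lv\le G$ and $v_+\in H^1_0(B_r)$, then $v\le CGr^2$.
\item If $|Lv|\le G$, then $\osc_{B_\rho}v\le C(\rho/r)^\gamma(\sup_{B_r}|v|+Gr^2)$ for $\rho\le r/2$.
\end{enumerate}
\end{lemma}

We call a solution \emph{normalized} if it is defined near $\overline{Q_5}$ and satisfies $0\le u\le1$ and $|f|\le1$. If $u\in\mathcal S(K)$ and $r\le1$ is small, then $(u(x_0+rx,t_0+rt)+K)/(2K)$ is a normalized solution for the graph $s\mapsto\frac{r^2}{2K}\alpha(2Ks/r)$. The hypotheses of our theorems are preserved by this change of graph. By a finite covering, it suffices to prove interior estimates in $Q_{1/2}$ for normalized solutions.

When $D(\alpha)=\mathbb R$, we fix nondecreasing functions $\beta,\tilde\beta:[0,\infty)\to[0,\infty)$ with
\[
-\beta(s)\in\alpha(-s)\quad\text{and}\quad\tilde\beta(s)\in\alpha(s).
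\]
By monotonicity, at almost every point and for all $s\ge0$,
\begin{equation}\label{eq:force}
-Lu\le\beta(s)+|f|\quad\text{if } -u_t<s,
\qquad
-Lu\ge\beta(s)-|f|\quad\text{if } -u_t>s.
\end{equation}
The function $1-u$ is a solution for the graph $s\mapsto-\alpha(-s)$ and the source $-f$. This reflection interchanges $\beta$ and $\tilde\beta$.

\section{Maximal functions in time}

This section shows that an elliptic inequality passes to the maximum over time, even if it is only known at points where the function increases.

\begin{definition}
Let $B$ be a ball and $Q=B\times(t_0,t_1)$. A pair $(w,g)$ is admissible in $Q$ if $w$ is bounded, $w_t\in L^q(Q)$, $g\in L^{q'}(Q)$, and for almost every $t$ we have $w(\cdot,t)\in H^1_{\rm loc}(B)$ and $-Lw(\cdot,t)\le g(\cdot,t)$ in the sense of distributions.
\end{definition}

By mollification, the inequality may be tested with nonnegative bounded $H^1$ functions of compact support. For a bounded function $\Phi\ge w(\cdot,t_0)$, the running maximum starting from $\Phi$ is
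\[
Z(x,t)=\max\Bigl\{\Phi(x),\max_{t_0\le s\le t}w(x,s)\Bigr\}.
\]
It is absolutely continuous in $t$ with $0\le Z_t\le|w_t|$, and it is locally constant in $t$ where $Z>w$. The derivatives of two absolutely continuous functions agree almost everywhere on the set where the functions agree. Hence
\begin{equation}\label{eq:contact}
w=Z>\Phi\quad\text{and}\quad w_t=Z_t\qquad\text{almost everywhere in }\{Z_t>0\}.
\end{equation}
We begin with an energy inequality.

\begin{lemma}\label{lem:energy}
Let $(w,g)$ be admissible in $Q$ and let $\Phi\in H^1_{\rm loc}(B)$ be bounded with $\Phi\ge w(\cdot,t_0)$. Assume that $Z(\cdot,t_1)-\Phi$ has compact support in $B$. Then $Z(\cdot,t_1)\in H^1_{\rm loc}(B)$ and
\[
\int_B\bigl(F(\nabla Z(\cdot,t_1))-F(\nabla\Phi)\bigr)\le\iint_QgZ_t .
\]
\end{lemma}

\begin{proof}
Extend $g$ by zero. For small $h>0$ and $0<\sigma<h$, let $s_0=t_0$ and $s_i=t_0+\sigma+(i-1)h$ for $i\ge1$. Put $g^h(\cdot,t)=g(\cdot,s_i)$ for $s_{i-1}<t\le s_i$. Then
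\[
\frac1h\int_0^h\|g^h-g\|_{L^{q'}(Q)}^{q'}\,d\sigma
=\frac1h\int_0^h\|g(\cdot,\cdot+s)-g\|_{L^{q'}(Q)}^{q'}\,ds\to0
\]
as $h\to0$. Thus we may choose $\sigma=\sigma(h)$ so that $g^h\to g$ in $L^{q'}(Q)$ and the elliptic inequality holds at all the nodes $s_1,\dots,s_N$ in $(t_0,t_1)$.

Write $w_i=w(\cdot,s_i)$, $Z_0=\Phi$ and $Z_i=\max\{Z_{i-1},w_i\}$. The function $Z_i-Z_{i-1}$ belongs to $H^1$ and vanishes outside the support of $Z(\cdot,t_1)-\Phi$. Since $Z_{i-1}\ge w_{i-1}$, we have $0\le Z_i-Z_{i-1}\le|w_i-w_{i-1}|$. Moreover,
\[
F(\nabla Z_i)-F(\nabla Z_{i-1})\le A\nabla w_i\cdot\nabla(Z_i-Z_{i-1})
\]
almost everywhere. Indeed, this is the convexity of $F$ in $\{w_i>Z_{i-1}\}$, and both sides vanish elsewhere. Testing at time $s_i$ with $Z_i-Z_{i-1}$ and summing, we obtain
\[
\int_B\bigl(F(\nabla Z_N)-F(\nabla\Phi)\bigr)\le\iint_Qg^hZ^h_t,
\]
where $Z^h$ is the piecewise linear interpolation of $Z_0,\dots,Z_N$, constant after $s_N$.

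Jensen's inequality gives $\|Z^h_t\|_q\le\|w_t\|_q$, and $Z^h\to Z$ boundedly almost everywhere. Hence $Z^h_t\rightharpoonup Z_t$ in $L^q(Q)$ and the right-hand side tends to $\iint gZ_t$. It follows that $Z_N-\Phi$ is bounded in $H^1_0(B)$ and converges weakly to $Z(\cdot,t_1)-\Phi$. The claim follows by weak lower semicontinuity.
\end{proof}

The next lemma turns the energy inequality into a differential inequality.

\begin{lemma}\label{lem:sub}
Let $(w,g)$ be admissible in $Q$ and $G\in L^1(B)$. Let $\Phi_0\in H^1_{\rm loc}(B)$ be bounded with $\Phi_0\ge w(\cdot,t_0)$ and $-L\Phi_0\le G$. Assume that $g\le G$ almost everywhere in $\{w>\Phi_0,\ w_t>0\}$. Then
\[
U=\max\Bigl\{\Phi_0,\max_{t_0\le s\le t_1}w(\cdot,s)\Bigr\}
\]
belongs to $H^1_{\rm loc}(B)$ and satisfies $-LU\le G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:energy} with $\Phi=\Phi_0+k(1-\zeta)$, where $\zeta$ is a cutoff function and $k\ge\sup(U-\Phi_0)$. Since $Z(\cdot,t_1)=U$ where $\zeta=1$, we have $U\in H^1_{\rm loc}(B)$.

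Let $0\le\phi\in C_c^\infty(B)$ and $\varepsilon>0$, and write $J(v)=\int_{\operatorname{supp}\phi}(F(\nabla v)-Gv)$. For $\Phi=\max\{\Phi_0,U-\varepsilon\phi\}$ we have $Z(\cdot,t_1)=U$. By \eqref{eq:contact}, $\iint gZ_t\le\int G(U-\Phi)$, so Lemma~\ref{lem:energy} gives $J(U)\le J(\Phi)$. With $\psi=(\Phi_0-U+\varepsilon\phi)_+$, convexity gives
\[
J(\Phi)-J(U-\varepsilon\phi)\le\int_B(A\nabla\Phi_0\cdot\nabla\psi-G\psi)\le0.
\]
Thus $J(U)\le J(U-\varepsilon\phi)$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ yields $\int A\nabla U\cdot\nabla\phi\le\int G\phi$.
\end{proof}

We record a Caccioppoli inequality in the setting of Lemma~\ref{lem:sub} with $\Phi_0=0$. Let $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, and let $Z$ start from $\Phi=(1-\zeta^2)U$. Then $Z(\cdot,t_1)=U$, and $F(\nabla\Phi)\le(1-\zeta^2)F(\nabla U)+F(2U\nabla\zeta)$ by convexity. Hence Lemma~\ref{lem:energy} implies
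\begin{equation}\label{eq:cacc}
-\iint_QgZ_t\le2\Lambda\int_BU^2|\nabla\zeta|^2,
\qquad\text{where}\quad\int_{t_0}^{t_1}Z_t\,dt=\zeta^2U .
\end{equation}
This has two consequences. The first is a dead core estimate of the kind familiar from obstacle problems.

\begin{lemma}\label{lem:core}
Let $\delta,\tau,\Gamma>0$ and let $(w,g)$ be admissible in $Q_R$ with $w\le\delta$. Assume that $g\le-\Gamma$ almost everywhere in $\{w>0,\ w_t>-\tau\}$. Then
\[
w\le0\quad\text{in}\quad B_{R-C_0\sqrt{\delta/\Gamma}}\times(-R+\delta/\tau,0),
\]
where $C_0=C_0(n,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\theta(t)=(\delta-\tau(t+R))_+$. The pair $(w-\theta,g)$ is admissible and $w-\theta\le0$ at $t=-R$. We have $g\le-\Gamma$ almost everywhere in the set where $w-\theta$ and its time derivative are positive. By Lemma~\ref{lem:sub} and \eqref{eq:cacc}, the function $U=\max_t(w-\theta)_+$ satisfies $-LU\le0$ and
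\[
\Gamma\int\zeta^2U\le2\Lambda\int U^2|\nabla\zeta|^2
\]
for every cutoff function $\zeta$. Let $S(\rho)=\sup_{B_\rho}U$. We use this inequality in balls $B_r(x)\subset B_\rho$ and apply Lemma~\ref{lem:elliptic}\,(i) in $B_{r/2}(x)$. This gives
\[
S(\rho-r)\le\frac{C_1S(\rho)^2}{\Gamma r^2},\qquad 0<r<\rho\le R.
\]
Put $r_j=2^{1-j}\sqrt{C_1\delta/\Gamma}$. By induction, $S(R-r_0-\dots-r_{j-1})\le4^{-j}\delta$. Hence $U=0$ in $B_{R-2r_0}$, and the claim follows because $\theta(t)=0$ for $t\ge-R+\delta/\tau$.
\end{proof}

The second consequence is a critical mass lemma of De Giorgi type.

\begin{lemma}\label{lem:mass}
For $N\ge1$ and $\varepsilon>0$ there is $\nu=\nu(n,\Lambda,N,\varepsilon)>0$ with the following property. Let $(w,g)$ be admissible in $Q_2$ with $w\le1$, and assume that $g\le N-w_t/N$ almost everywhere in $\{w>0,\ w_t>-1\}$. If $|\{w>0\}|\le\nu$, then $w\le\varepsilon$ in $Q_1$.
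\end{lemma}

\begin{proof}
Let $\theta(t)=(-1-t)_+$ and $U=\max_t(w-\theta)_+\le1$. Where $w-\theta$ and its time derivative are positive, we have $g\le N+1-(w-\theta)_t/N$. Lemma~\ref{lem:sub} gives $-LU\le N+1$. We apply \eqref{eq:cacc} to $w-\theta$ with $\zeta=1$ in $B_{3/2}$. By \eqref{eq:contact},
\[
\frac1N\iint Z_t^2\le(N+1)\int\zeta^2U+2\Lambda\int U^2|\nabla\zeta|^2\le C.
\]
Since $Z_t=0$ almost everywhere outside $\{w>0\}$, the Cauchy--Schwarz inequality gives $\int_{B_{3/2}}U\le\iint Z_t\le C\nu^{1/2}$. By Lemma~\ref{lem:elliptic}\,(i) in balls of radius $r\le1/2$,
\[
\sup_{B_1}U\le Cr^{-n}\nu^{1/2}+Cr^2,\qquad C=C(n,\Lambda,N).
\]
We choose first $r$ and then $\nu$ small enough.
\end{proof}

For a normalized solution $u$ and $m\ge1$, define
\[
U_m(x,t)=\max_{-5\le s\le t}\bigl(u(x,s)-m(t-s)\bigr)
\quad\text{and}\quad D_m=U_m-u .
\]
Then $u\le U_m\le1$, and $D_m$ is nonincreasing in $m$. The maximum is attained at some $s\ge t-1/m$. The following lemma collects the other properties that we need.

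\begin{lemma}\label{lem:Um}
Assume that $D(\alpha)=\mathbb R$. Then $\partial_tU_m\in L^q(Q_5)$ and $\partial_tU_m\ge-m$, with equality almost everywhere in $\{D_m>0\}$. For $-4\le t\le0$ we have $U_m(\cdot,t)\in H^1_{\rm loc}(B_5)$ and
\[
-LU_m(\cdot,t)\le\beta(m)+\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
The first claims hold because $U_m+mt$ is the running maximum of $u+mt$. For the last one, fix $t\ge-4$ and let $w(x,s)=u(x,s)-m(t-s)$ for $-5\le s\le t$. Then $w(\cdot,-5)\le0$. If $w_s>0$, then $-u_s<m$, and \eqref{eq:force} gives $-Lw\le\beta(m)+\|f\|_\infty$. We apply Lemma~\ref{lem:sub} with $\Phi_0=0$ and note that $U_m\ge0$.
\end{proof}

\section{Characterizations of equicontinuity}

This section contains the two main results.

\begin{theorem}\label{thm:spacetime}
The following two properties of $\alpha$ are equivalent.
\begin{enumerate}[(i)]
\item $D(\alpha)=R(\alpha)=\mathbb R$.
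\item For every $K>0$, the family $\mathcal S(K)$ is locally equicontinuous.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:space}
The following two properties of $\alpha$ are equivalent.
\begin{enumerate}[(i)]
\item $D(\alpha)=\mathbb R$.
\item For every $K>0$, the family $\mathcal S(K)$ is locally equicontinuous in space.
\end{enumerate}
\end{theorem}

The proofs occupy the next four subsections. In the first three we assume that $D(\alpha)=\mathbb R$. The main step is to show that $D_m\to0$ uniformly over all normalized solutions whenever $\beta$ is unbounded. We say that $\beta$ is \emph{almost linear with slope} $c\ge0$ if $\beta(s)-cs$ is bounded on $[0,\infty)$.

\subsection{Graphs that are not almost linear}

We first find a speed at which $\beta$ is far from homogeneous.

\begin{lemma}\label{lem:gap}
Assume that $\beta$ is not almost linear. For every $0<\varepsilon\le1/2$ and $\Gamma>0$ there are $m\ge2$ and $\lambda\in[1-\varepsilon,1+\varepsilon]$ such that
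\[
\lambda\beta\Bigl(\frac{m-1}\lambda\Bigr)-\beta(m)\ge\Gamma .
\]
\end{lemma}

\begin{proof}
Suppose that this fails, and let $\ell(s)=\log(\Gamma+\beta(s)/s)$. Let $a\ge2/\varepsilon$ and $s,m\in[a,(1+\varepsilon/2)a]$. Then $\lambda=(m-1)/s$ lies in $[1-\varepsilon,1+\varepsilon]$, so that
\[
(m-1)\Bigl(\Gamma+\frac{\beta(s)}s\Bigr)\le m\Bigl(\Gamma+\frac{\beta(m)}m\Bigr).
\]
Thus $\ell(s)-\ell(m)\le1/(m-1)\le2/a$, which bounds the oscillation of $\ell$ on $[a,(1+\varepsilon/2)a]$. Summing over a geometric progression of such intervals gives $\osc_{[a,\infty)}\ell\le5/(\varepsilon a)$. Consequently $\beta(s)/s=c+O(1/s)$ for some $c\ge0$ as $s\to\infty$. This means that $\beta$ is almost linear, a contradiction.
\end{proof}

This gap acts as an absorption term for $U_m-\lambda u$.

\begin{lemma}\label{lem:nonlinear}
Assume that $\beta$ is not almost linear. For every $0<\varepsilon\le1/2$ there is $m=m(n,\Lambda,\alpha,\varepsilon)$ such that every normalized solution satisfies $D_m\le2\varepsilon$ in $Q_3$.
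\end{lemma}

\begin{proof}
Take $m$ and $\lambda$ from Lemma~\ref{lem:gap} with $\Gamma=C_0^2+3$. By Lemma~\ref{lem:Um}, the functions
\[
w=U_m-\lambda u-\varepsilon\quad\text{and}\quad g=\beta(m)+1+\lambda Lu
\]
form an admissible pair in $Q_4$. We have $D_m-2\varepsilon\le w\le D_m\le1$. In particular, $w_t=-m-\lambda u_t$ almost everywhere in $\{w>0\}$. If also $w_t>-1$, then $-u_t>(m-1)/\lambda$, and \eqref{eq:force} gives
\[
g\le\beta(m)-\lambda\beta\Bigl(\frac{m-1}\lambda\Bigr)+1+\lambda\le-C_0^2 .
\]
Lemma~\ref{lem:core} with $\delta=\tau=1$ shows that $w\le0$ in $Q_3$.
\end{proof}

\subsection{Almost linear graphs}

In the remaining case the argument depends on the other half of the graph.

\begin{lemma}\label{lem:linear}
Assume that $\beta$ is almost linear with slope $c>0$. For every $0<\varepsilon\le1/2$ there is $m=m(n,\Lambda,\alpha,\varepsilon)$ such that every normalized solution satisfies $D_m\le4\varepsilon$ in $Q_1$.
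\end{lemma}

\begin{proof}
Suppose first that $\tilde\beta$ is almost linear with the same slope $c$. Then $cu_t-Lu$ is bounded by a constant depending on $\alpha$. By the parabolic De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU}, $u$ is H\"older continuous in $Q_2$, with constants depending only on $n$, $\Lambda$ and $\alpha$. Since $D_m(x,t)$ is at most the oscillation of $u(x,\cdot)$ on $[t-1/m,t]$, the claim follows.

In all other cases we show that there is a function $v$ with
\begin{equation}\label{eq:bv}
|u-v|\le\varepsilon\ \text{ in }Q_3\quad\text{and}\quad\iint_{Q_3}(v_t)_-\le C_2=C_2(n,\Lambda,\alpha,\varepsilon).
\end{equation}
If $\tilde\beta$ is not almost linear, we apply Lemma~\ref{lem:nonlinear} to $1-u$. It gives $m_0$ such that the majorant $\tilde U_{m_0}$ of $1-u$ is within $\varepsilon$ of $1-u$ in $Q_3$. The function $v=1-\tilde U_{m_0}$ satisfies $0\le v\le1$ and $v_t\le m_0$. Hence $\int_{-3}^0(v_t)_-\,dt\le1+3m_0$, which proves \eqref{eq:bv}.

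If $\tilde\beta$ is almost linear with slope $\tilde c\ne c$, then
\[
Lu=\tilde c\,u_t+(\tilde c-c)(u_t)_-+O(1),
\]
where the bound for the last term depends only on $\alpha$. The function $y=2+\operatorname{sign}(\tilde c-c)u$ satisfies $1\le y\le3$ and $Ly=\tilde c\,y_t+|\tilde c-c|(u_t)_-+O(1)$. For a cutoff function $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ in $B_3$, Young's inequality gives
\[
\int\zeta^2yLy=-\int\zeta^2A\nabla y\cdot\nabla y-2\int\zeta yA\nabla y\cdot\nabla\zeta\le\int y^2A\nabla\zeta\cdot\nabla\zeta .
\]
We integrate over $-3<t<0$ and use $|\int_{-3}^0yy_t\,dt|\le4$. This proves \eqref{eq:bv} with $v=u$.

By \eqref{eq:bv}, in $Q_2$ we have $D_m(x,t)\le2\varepsilon+\int_{t-1/m}^t(v_t)_-(x,s)\,ds$. Fubini's theorem and Chebyshev's inequality imply
\[
|\{D_m>3\varepsilon\}\cap Q_2|\le\frac{C_2}{\varepsilon m}.
\]
Consider the admissible pair $w=D_m-3\varepsilon$ and $g=\beta(m)+1+Lu$. Let $b=\sup_s|\beta(s)-cs|$. Almost everywhere in $\{w>0,\ w_t>-1\}$ we have $-u_t=m+w_t>0$. There \eqref{eq:force} gives $-Lu\ge c(m+w_t)-b-1$, and thus
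\[
g\le2b+2-cw_t\le N-w_t/N,\qquad N=2b+2+c+1/c .
\]
The constant $N$ does not depend on $m$. For large $m$, Lemma~\ref{lem:mass} gives $w\le\varepsilon$ in $Q_1$.
\end{proof}

\subsection{Sufficiency}

We prove that (i) implies (ii) in Theorem~\ref{thm:space}. Let $u$ be a normalized solution and $\varepsilon>0$. We claim that there is $G=G(n,\Lambda,\alpha,\varepsilon)$ such that, for almost every $t\in(-1,0)$, some $U\in H^1_{\rm loc}(B_1)$ satisfies
\[
u(\cdot,t)\le U\le u(\cdot,t)+\varepsilon\quad\text{and}\quad-LU\le G.
\]
If $\beta$ is bounded, we take $U=u(\cdot,t)$ and use \eqref{eq:force}. Otherwise we take $U=U_m(\cdot,t)$, with $m$ given by Lemma~\ref{lem:nonlinear} or Lemma~\ref{lem:linear}. This proves the claim, and after increasing $G$ it also holds for $1-u$.

Let $x_0\in B_{1/2}$ and $r<1/2$. Let $H$ solve $LH=0$ in $B_r(x_0)$ with the boundary values of $u(\cdot,t)$, so that $0\le H\le1$. Lemma~\ref{lem:elliptic}\,(ii), applied to $U-H-\varepsilon$, gives $u(\cdot,t)\le H+\varepsilon+CGr^2$. The same argument for $1-u$ gives the corresponding lower bound. By Lemma~\ref{lem:elliptic}\,(iii),
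\[
\osc_{B_\rho(x_0)}u(\cdot,t)\le2\varepsilon+CGr^2+C(\rho/r)^\gamma,\qquad\rho\le r/2 .
\]
Choosing first $r$ and then $\rho$, independently of $u$, $x_0$ and $t$, makes the right-hand side at most $4\varepsilon$. The estimate extends to every $t$, because $t\mapsto u(\cdot,t)$ is continuous in $L^q$. This proves equicontinuity in space.

Assume in addition that $R(\alpha)=\mathbb R$. Then $\beta$ and $\tilde\beta$ are both unbounded. Applying Lemmas~\ref{lem:nonlinear} and~\ref{lem:linear} to $u$ and $1-u$, we find $m=m(n,\Lambda,\alpha,\varepsilon)$ such that
\[
|u(x,t)-u(x,s)|\le\varepsilon+m|t-s|
\]
for almost every $x\in B_1$ and all $s,t\in(-1,0)$. By continuity in space this holds for every $x\in B_{1/2}$. Thus (i) implies (ii) in Theorem~\ref{thm:spacetime}.

\subsection{Necessity}

Assume that $D(\alpha)\ne\mathbb R$. By reflection we may suppose that $M=\sup D(\alpha)<\infty$. We show that equicontinuity in space fails already for $A=I$ and $f=0$. Assume that $0\in\Omega$, and let $B$ be a ball containing $\overline\Omega$. For $k\in\mathbb N$, put
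\[
u_0(x)=\frac{MT+1}{k}\log\bigl(|x|^2+e^{-k}\bigr).
\]
These functions are smooth, subharmonic and bounded in $B$ uniformly in $k$. They tend to zero away from the origin as $k\to\infty$, while $u_0(0)=-MT-1$. It suffices to construct for each $k$ a solution with $u_0\le u\le u_0+MT$, since such solutions cannot be equicontinuous in space at $x=0$.

We use the implicit Euler scheme. By Brezis and Strauss~\cite{BS}, for $h>0$ and $0\le z\in L^\infty(B)$ there are $v\in H^1_0(B)$ and $z'\in\alpha(v)$ with
\[
z'-h\Delta v=z,\qquad v\ge0,\qquad0\le z'\le\|z\|_\infty .
\]
Take $h=T/N$ and $z_0=\Delta u_0$. Define $(v_i,z_i)$ recursively from $z_{i-1}$ in this way, and let $u_i=u_{i-1}+hv_i$. Then $z_i=\Delta u_i$ and $0\le v_i\le M$. Along a subsequence, the corresponding step functions $v^h$ and $z^h$ converge weakly$^*$ in $L^\infty$ to some $v$ and $z$. The function $u=u_0+\int_0^tv$ satisfies $\Delta u=z$, and $u-u_0\in L^2(0,T;H^2\cap H_0^1)$. Moreover $u_N\rightharpoonup u(\cdot,T)$ in $H^1(B)$. Since
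\[
\iint z^hv^h=-\sum_{i=1}^N\int\nabla u_i\cdot\nabla(u_i-u_{i-1})\le\tfrac12\|\nabla u_0\|_2^2-\tfrac12\|\nabla u_N\|_2^2,
\]
we obtain
\[
\limsup_{h\to0}\iint z^hv^h\le\tfrac12\|\nabla u_0\|_2^2-\tfrac12\|\nabla u(\cdot,T)\|_2^2=\iint zv .
\]
By maximal monotonicity \cite[Proposition 2.5]{B}, this implies that $z\in\alpha(v)$ almost everywhere. Thus $u$ is the required solution.

Finally, assume that $D(\alpha)=\mathbb R$ and $R(\alpha)\ne\mathbb R$. By reflection we may suppose that $\tilde\beta$ is bounded. The functions $u(x,t)=\min\{1,k(t-T/2)_+\}$ solve \eqref{eq:main}, with $f=\tilde\beta(k)$ where $u_t=k$ and $f=0$ elsewhere. They all belong to one family $\mathcal S(K)$ and are not equicontinuous at $t=T/2$. Theorems~\ref{thm:spacetime} and~\ref{thm:space} are proved.

\subsection{Failure under growth conditions}

Lemma~\ref{lem:nonlinear} uses that the same graph acts at all points. The following example shows that growth bounds alone are not enough.

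\begin{example}\label{ex:gap}
Let $n\ge4$ and $0<\varepsilon<1$. For $-1<t<0$, write $s=-t$, $y=s^{-3/2}x$ and $\phi=(1+|y|^2)^{-1/2}$. The smooth bounded function $u=(1+s^\varepsilon)\phi$ satisfies
\[
-u_t=\varepsilon s^{\varepsilon-1}\phi+\tfrac32(1+s^\varepsilon)s^{-1}|y|^2\phi^3,
\qquad
-\Delta u=(1+s^\varepsilon)s^{-3}\bigl(n+(n-3)|y|^2\bigr)\phi^5 .
\]
Thus $-\Delta u$ is comparable to $(\phi/s)^3$ and $0<-u_t\le4\phi/s$. Moreover, $-u_t\ge\frac34\phi/s$ for $|y|\ge1$ and $-u_t\ge\frac\varepsilon2(\phi/s)^{1-\varepsilon}$ for $|y|\le1$. Hence $u_t$ and $\Delta u$ have the same sign and
\[
C^{-1}|u_t|^3\le|\Delta u|\le C(1+|u_t|)^{3/(1-\varepsilon)} .
\]
As $t\to0$, we have $u(0,t)\to1$ and $u(x,t)\to0$ for $x\ne0$. The time translates of $u$ are therefore not locally equicontinuous in space.
\end{example}

\section{Boundedness of the time derivative}

Combining the majorants for different speeds improves continuity to Lipschitz continuity in time. The graph remains arbitrary outside the intervals in the statement.

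\begin{theorem}\label{thm:lip}
Let $D(\alpha)=\mathbb R$. Assume that there are $c>0$ and compact intervals $I_k$, $k\in\mathbb Z$, whose endpoints tend to $\pm\infty$ as $k\to\pm\infty$, such that $\alpha$ is single-valued and of class $C^2$ on $I_k$ and
\begin{equation}\label{eq:curv}
|I_k|^2\min_{I_k}|\alpha''|\ge c\Bigl(1+\max_{I_k}\alpha'\Bigr).
\end{equation}
Then for every $K>0$ and every compact $E\subset\Omega_T$ there is $C=C(n,\Lambda,\alpha,K,E,\Omega_T)$ such that every $u\in\mathcal S(K)$ with $f=0$ satisfies
\[
|u_t|+|Lu|\le C\quad\text{almost everywhere in }E.
\]
\end{theorem}

\begin{proof}
We may assume that $u$ is normalized. Since $\alpha'\ge0$, condition \eqref{eq:curv} implies that $\alpha$ increases by at least $c/2$ on each $I_k$. In particular, $\beta$ is unbounded. Let $\delta_0=\delta_0(n,\Lambda,c)>0$ be a small number, to be chosen below. By Lemmas~\ref{lem:nonlinear} and~\ref{lem:linear}, there is an interval $-I_k=[a,a+\eta]$ with $a\ge1$, independent of $u$, such that $D_a\le\delta_0$ in $Q_1$.

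Let $\kappa$ be the minimum of $|\beta''|$ and $\ell$ the maximum of $\beta'$ on $[a,a+\eta]$. Then $\kappa\eta^2\ge c(1+\ell)$ and $\kappa\eta\le\ell$. Put $\varepsilon=1/16$ and, for $j\ge0$,
\begin{gather*}
m_j=a+(1-2^{-j})\eta,\qquad\mu_j=\varepsilon m_j+(1-\varepsilon)m_{j+1},\qquad
b_j=\varepsilon\beta(m_j)+(1-\varepsilon)\beta(m_{j+1}),\\
\Gamma_j=\frac{\kappa(m_{j+1}-m_j)^2}{128},\qquad\tau_j=\frac{\Gamma_j}\ell,\qquad\delta_j=8^{-j}\delta_0 .
\end{gather*}
Then $\tau_j\le(m_{j+1}-m_j)/128$ and
\begin{equation}\label{eq:chord}
|b_j-\beta(\mu_j)|\ge\tfrac12\varepsilon(1-\varepsilon)\kappa(m_{j+1}-m_j)^2\ge2\Gamma_j .
\end{equation}
Both $\Gamma_j$ and $\tau_j$ are at least $4^{-j}c/512$. Thus we may choose $\delta_0$ so that the radii
\[
r_0=1,\qquad r_{j+1}=r_j-C_0\sqrt{\delta_j/\Gamma_j}-\delta_j/\tau_j
\]
stay above $1/2$. We show by induction that
\begin{equation}\label{eq:ind}
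D_{m_j}\le\delta_j\quad\text{in }Q_{r_j}.
\end{equation}
This holds for $j=0$. Assume it for some $j$.

Suppose that $\beta$ is concave on $[a,a+\eta]$. The functions
\[
w=(1-\varepsilon)D_{m_{j+1}}+\varepsilon D_{m_j}-\varepsilon\delta_j
\quad\text{and}\quad g=b_j+Lu
\]
form an admissible pair in $Q_{r_j}$, and $w\le\delta_j$. Where $w>0$, we have $D_{m_j}\ge D_{m_{j+1}}>0$, and hence $w_t=-\mu_j-u_t$. If also $w_t>-\tau_j$, then $-u_t>\mu_j-\tau_j\ge m_j$. By \eqref{eq:force} and \eqref{eq:chord},
\[
g\le b_j-\beta(\mu_j)+\ell\tau_j\le-\Gamma_j .
\]
Lemma~\ref{lem:core} gives $w\le0$ in $Q_{r_{j+1}}$, and thus $D_{m_{j+1}}\le\delta_j/15$ there.

Suppose next that $\beta$ is convex on $[a,a+\eta]$. We use the forward minorant
\[
V(x,t)=\min_{t\le s\le0}\bigl(u(x,s)+m_j(s-t)\bigr).
\]
By \eqref{eq:ind}, we have $0\le u-V\le\delta_j$ in $Q_{r_j}$. As for $U_m$, we have $V_t\in L^q$ and $V_t\ge-m_j$. For almost every $t$, apply Lemma~\ref{lem:sub} on the interval $[t,0]$ to the function $-u(x,s)-m_j(s-t)$, with
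\[
\Phi_0=-u(\cdot,t)\quad\text{and}\quad G=\max\{Lu(\cdot,t),-\beta(m_j)\}.
\]
Its hypothesis holds by \eqref{eq:force}, and we obtain $LV\le\max\{Lu,-\beta(m_j)\}$. Therefore the functions
\begin{align*}
w&=U_{\mu_j}-\varepsilon V-(1-\varepsilon)u-\varepsilon\delta_j=D_{\mu_j}+\varepsilon(u-V-\delta_j),\\
g&=\beta(\mu_j)+\varepsilon\max\{Lu,-\beta(m_j)\}+(1-\varepsilon)Lu
\end{align*}
form an admissible pair in $Q_{r_j}$, and $w\le D_{\mu_j}\le\delta_j$. Where $w>0$, we have
\[
w_t\le-\mu_j+\varepsilon m_j-(1-\varepsilon)u_t=(1-\varepsilon)(-u_t-m_{j+1}).
\]
If also $w_t>-\tau_j$, then $-u_t>m_{j+1}-\tau_j/(1-\varepsilon)\ge m_j$. By \eqref{eq:force} and \eqref{eq:chord},
\[
g\le\beta(\mu_j)-b_j+\ell\tau_j\le-\Gamma_j .
\]
Lemma~\ref{lem:core} gives $D_{m_{j+1}}\le D_{\mu_j}\le\delta_j/16$ in $Q_{r_{j+1}}$. This proves \eqref{eq:ind} for all $j$.

It follows that $D_{a+\eta}=0$ in $Q_{1/2}$, that is, $u_t\ge-a-\eta$ there. The same argument for $1-u$ bounds $u_t$ from above. Finally, $Lu\in\alpha(u_t)$ is bounded because $\alpha$ is locally bounded.
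\end{proof}

Condition \eqref{eq:curv} holds on the intervals $\pm[a,2a]$, $a\ge1$, for $\alpha(s)=|s|^{p-2}s$ with $1<p<\infty$, $p\ne2$, and for $\alpha(s)=\operatorname{arsinh}s$. It holds on the intervals $\pm[a,a+1]$ for $\alpha(s)=\sinh s$. Theorem~\ref{thm:lip} and Lemma~\ref{lem:elliptic}\,(iii) give the following consequence.

\begin{corollary}
Let $1<p<\infty$ and $p\ne2$. Every bounded solution of
\[
|u_t|^{p-2}u_t=\dive(A(x)\nabla u)
\]
is locally Lipschitz continuous in time. It is locally H\"older continuous in space with an exponent that depends only on $n$ and $\Lambda$, and not on $p$.
\end{corollary}

\end{document}
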